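\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bm}{\mathbf{B}_-}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Nonvanishing for pseudoeffective divisors]{Nonvanishing for pseudoeffective divisors on varieties with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

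\begin{abstract}
Let $(X,\Delta)$ be a $\Q$-factorial log canonical pair of any dimension with ${-}(K_X+\Delta)$ nef. Using the recent good minimal model theorem, we show that a pseudoeffective Cartier divisor on $X$ is numerically effective if its diminished base locus contains no log canonical centre. This condition is empty for klt pairs, and it cannot be dropped in dimension $5$ or higher.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a divisor \emph{num-effective} if it is numerically equivalent to an effective divisor. Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie \cite[Theorem A]{LMPTX23} proved a counterpart of the Nonvanishing theorem for log canonical threefold pairs $(X,\Delta)$ with ${-}(K_X+\Delta)$ nef, where $X$ is $\Q$-factorial or has rational singularities. They showed that ${-}(K_X+\Delta)$ is num-effective, and that the same is true of every nef Cartier divisor if $X$ is uniruled.

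Our main result passes from the nef cone to the pseudoeffective cone, and it holds in every dimension. Recall that the \emph{diminished base locus} $\Bm(D)$ is the union of the stable base loci of $D+A$ over all ample $\Q$-divisors $A$. Boundaries have rational coefficients throughout.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a projective log canonical pair with ${-}(K_X+\Delta)$ nef, where $X$ is $\Q$-factorial or has rational singularities. Let $D$ be a pseudoeffective $\Q$-Cartier $\Q$-divisor on $X$. If $\Bm(D)$ contains no log canonical centre of $(X,\Delta)$, then $D$ is num-effective.
\end{thmA}

A nef divisor has empty diminished base locus, so this contains both parts of the threefold theorem. For klt pairs there is no condition on $D$.

\begin{corA}\label{cor:B}
Let $(X,\Delta)$ be a projective klt pair with ${-}(K_X+\Delta)$ nef, and let $D$ be a pseudoeffective $\Q$-Cartier $\Q$-divisor on $X$. Then:
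\begin{enumerate}[\normalfont (a)]
\item $D$ is num-effective,
\item on some resolution $p\colon W\to X$, the positive part $P_\sigma(p^*D)$ is a nef $\Q$-divisor.
\end{enumerate}
\end{corA}

One would like to remove the condition on $\Bm(D)$ for all log canonical pairs. This is impossible, even for smooth Calabi--Yau pairs.

\begin{thmA}\label{thm:C}
For every $n\geq5$ there are a projective manifold $X$ of dimension $n$, a smooth divisor $\Delta\in|{-}K_X|$, and a pseudoeffective Cartier divisor on $X$ which is not num-effective.
\end{thmA}

We do not know whether such examples exist in dimensions $3$ and $4$. In every dimension, however, Theorem \ref{thm:A} characterises the effective rational classes.

\begin{corA}\label{cor:D}
Let $(X,\Delta)$ be as in Theorem \ref{thm:A}. A $\Q$-Cartier $\Q$-divisor $D$ on $X$ is num-effective if and only if there are a dlt blowup $f\colon (Y,\Delta_Y)\to(X,\Delta)$ and a $\Q$-divisor $F\geq0$ supported on $\lfloor\Delta_Y\rfloor$ such that $f^*D-F$ is pseudoeffective and $\Bm(f^*D-F)$ contains no log canonical centre of $(Y,\Delta_Y)$.
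\end{corA}

The proofs use one result from 2026 which we cite from preprints: the existence of good minimal models, due to OpenAI \cite{Ope26a}, with a shorter proof in \cite{HJL26}. It is stated as Theorem \ref{thm:GMM}. Theorem \ref{thm:C} does not depend on it.

\medskip

\noindent{\sc Overview of techniques and related work.}
The earlier results closest to Theorem \ref{thm:A} concern nef divisors. Surfaces were treated in \cite{HL20}. For klt threefolds, M\"uller \cite{Mul23} strengthened the conclusion of \cite{LMPTX23} to $\kappa(X,{-}(K_X+\Delta))\geq0$. In all dimensions, nef divisors on klt Calabi--Yau pairs are covered by \cite{Ope26b}, and anticanonical bundles with a smooth semipositive metric by \cite{Ope26c}.

We argue by induction on the dimension, in the category of generalised pairs. In Section \ref{sec:MFS} we move from $D$ in the direction of $K_X$ to the boundary of the pseudoeffective cone, and we show that the resulting class comes from a variety of smaller dimension. This strategy is familiar from \cite{DHP13,LT22,LMPTX23}, where it rests on ACC theorems. Those do not apply to a class which is only pseudoeffective. We instead approximate $D$ with uniform control of the singularities, and combine the boundedness of Fano varieties with the integrality of $D$, in the spirit of \cite{Bir23}. Two cases remain: the divisor ${-}K_X$, and arbitrary $D$ when $K_X\equiv0$.

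For ${-}K_X$ we distinguish whether its alpha invariant exceeds $1$. If it does, then ${-}K_X$ has a metric with zero Lelong numbers, and the Hard Lefschetz method of \cite{LP18,LMPTX23} applies. The statement on metrics is modelled on the corresponding theorem for klt adjoint divisors \cite{Ope26d,CP26}, and its proof uses $L^{2/m}$ minimisation as in \cite{BP10}. If the alpha invariant is at most $1$, we extract a divisor over $X$ and descend along a tower of Mori fibre spaces.

When $K_X\equiv0$ we adapt the method of \cite{Ope26a}. The projective bundle over $X\times X$, the use of moving base loci with subadjunction, and the determinant along the diagonal all originate there. Ordinary jets replace Frobenius in \cite{HJL26} and in work of Cao and P\u aun described in that paper. Our additions are the steps needed when $D$ is not nef and its negative part may be irrational: the rounding in Proposition \ref{prop:centre}, Lemma \ref{lem:volume}, and Step 3 of Lemma \ref{lem:big}.

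\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Unless stated otherwise, varieties are normal and projective, and divisors have rational coefficients. A \emph{fibration} is a surjective morphism with connected fibres. We say that $D$ \emph{dominates} $D'$ if $D-\delta D'$ is pseudoeffective for some $\delta>0$.

By linear algebra, a num-effective $\Q$-divisor is numerically equivalent to an effective $\Q$-divisor. Num-effectivity descends along birational morphisms from klt varieties to varieties which are $\Q$-factorial or have rational singularities, and along finite covers of klt varieties \cite[Lemma 3.5]{LMPTX23}. We use this without comment.

A \emph{valuation} is a positive integer multiple of $\ord_E$ for a prime divisor $E$ over $X$, and $A_X(v)$ is its log discrepancy. If $X$ is klt and $R$ is a $\Q$-Cartier divisor on a birational model, then $|v(R)|\leq CA_X(v)$ with $C$ independent of $v$. In particular, the log discrepancy functions of two birational klt varieties are bounded by multiples of each other.

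\subsection{Asymptotic orders of vanishing}

For a pseudoeffective $\Q$-Cartier divisor $D$ we write $\sigma_v(D)$ for the asymptotic order of vanishing, $N_\sigma(D)=\sum_E\sigma_E(D)E$ and $P_\sigma(D)=D-N_\sigma(D)$; see \cite[Chapter III]{Nak04}. The last two are $\R$-divisors. We need the following facts.

\begin{enumerate}[\normalfont (S1)]
\item If $X$ is klt, then $\sigma_v(D)\leq CA_X(v)$, because effective divisors of bounded degree have bounded multiplicities on a resolution. Moreover, $\sigma_v(D)=0$ if and only if the centre of $v$ is not contained in $\Bm(D)$ \cite{CDB13}.
\item If $0\leq G\leq N_\sigma(D)$, then $D-G$ is pseudoeffective and $N_\sigma(D-G)=N_\sigma(D)-G$.
\item If $\pi\colon W\to Z$ is surjective, then $\sigma_v(\pi^*D)=\sigma_{v|_Z}(D)$, which is read as $0$ if $v|_Z$ is trivial \cite[Theorem III.5.16]{Nak04}.
\item A pseudoeffective divisor which is exceptional for a birational morphism is effective \cite[Corollary 13]{KL09}.
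\item If $q\colon W\to Y$ is a resolution of a $\Q$-factorial variety and $D$ is pseudoeffective on $W$, then $P_\sigma(D)\leq q^*q_*D$. This holds because $P_\sigma(D)$ is a limit of movable divisors.
\end{enumerate}

Let $X\dashrightarrow Y$ be a birational contraction of $\Q$-factorial varieties, with a common resolution $p\colon W\to X$, $q\colon W\to Y$. Write $D_Y$ for the pushforward of $D$, and set $\delta_v(D)=v(p^*D-q^*D_Y)$. If $D$ is pseudoeffective, then (S5) gives
\begin{equation}\label{eq:push}
\sigma_v(D_Y)\leq\sigma_v(D)-\delta_v(D).
\end{equation}

\begin{lem}\label{lem:approx}
Let $X$ be klt, let $D$ be a big $\Q$-Cartier divisor and let $\eta>0$. There is an effective $\Gamma\sim_\Q D$ with $v(\Gamma)\leq\sigma_v(D)+\eta A_X(v)$ for all $v$.
\end{lem}

\begin{proof}
We may assume that $X$ is smooth and $D$ is Cartier. Set $\mathcal J_m=\mathcal J(\|mD\|)$, so that $v(\mathcal J_m)\leq m\sigma_v(D)$. There is a divisor $G$ such that $\OO_X(mD+G)\otimes\mathcal J_m$ is globally generated for all $m$ \cite[Corollary 11.2.13]{Laz04}. By Bertini's theorem on a log resolution of $\mathcal J_m$, the divisor $\Gamma_m$ of a general section satisfies $v(\Gamma_m)\leq v(\mathcal J_m)+A_X(v)$. Fix an effective $G'\sim m_0D-G$, and take $\Gamma=(\Gamma_m+G')/(m+m_0)$ with $m\gg0$.
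\end{proof}

\subsection{Generalised pairs}

We use generalised pairs, or \emph{g-pairs}, $(X,B+M)$ as in \cite{BZ16}, with rational data, and write $a(v)$ for their log discrepancies. A log canonical g-pair is \emph{dlt} if, near the generic point of each log canonical centre, $(X,B)$ is log smooth and the nef part descends to $X$. A \emph{Calabi--Yau g-pair} is a log canonical g-pair with $K_X+B+M\equiv0$. If $X$ is $\Q$-factorial, then
\begin{equation}\label{eq:BM}
\sigma_v(B+M)\leq A_X(v)-a(v).
\end{equation}

\begin{lem}\label{lem:crepant}
Let $(X,B+M)$ be a log canonical g-pair, and let $W\to X$ be a log resolution on which the nef part descends. Let $\mathcal S$ be a set of exceptional prime divisors on $W$ with $a\leq1$ which includes all those with $a=0$. Then there is a crepant $\Q$-factorial dlt model $Y\to X$ whose set of exceptional divisors is $\mathcal S$, such that $W\dashrightarrow Y$ is an isomorphism at the generic points of all log canonical centres.
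\end{lem}

\begin{proof}
Let $B_W$ be the crepant boundary. Obtain $\Gamma$ from $B_W$ by strictly increasing the coefficient of each exceptional divisor outside $\mathcal S$ to a number in $(0,1)$. As in \cite[Lemma 4.5]{BZ16}, an MMP for $K_W+\Gamma+M_W\equiv_X\Gamma-B_W$ over $X$ contracts exactly $\Gamma-B_W$. It only modifies the support of this divisor, which contains no log canonical centre.
\end{proof}

We also use the canonical bundle formula \cite[Theorem 1.4]{Fil20}. Let $(Y,B+M)$ be a log canonical g-pair and let $\pi\colon Y\to Z$ be a fibration with $K_Y+B+M\equiv\pi^*G$. Then there is a log canonical g-pair on $Z$ with $K_Z+B_Z+M_Z\equiv G$, and for each prime divisor $F$ over $Z$,
\begin{equation}\label{eq:cbf}
a_Z(F)=\min\{a(v)/m\mid v|_Z=m\ord_F\}.
\end{equation}
Numerical equivalence suffices here, since a numerically trivial divisor can be absorbed in the nef part.

\subsection{Minimal models}

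\begin{thm}[{\cite{Ope26a}, \cite[Theorem 1.1]{HJL26}}]\label{thm:GMM}
Let $(X,\Delta)$ be a log canonical pair, projective over a quasi-projective variety $Z$. If $K_X+\Delta$ is pseudoeffective over $Z$, then $(X,\Delta)$ has a good minimal model over $Z$.
\end{thm}

Together with \cite[Theorem 1.1]{LT22} this gives:

\begin{thm}\label{thm:LT}
Let $(X,B+M)$ be a $\Q$-factorial klt g-pair. Suppose that the pullback of $K_X+B+M$ to some resolution is numerically the sum of a nef and an effective $\Q$-divisor. Then some $(K_X+B+M)$-MMP ends with a minimal model.
\end{thm}

\subsection{Moving subvarieties}

In Sections \ref{sec:mult} and \ref{sec:CY} we fix a countable algebraically closed field $k_0\subseteq\C$ over which the ambient varieties, maps and divisors are defined. A point of such a variety $Y$ is \emph{very general} if it lies on no proper closed subset defined over $k_0$. A morphism $f\colon V\to Y$ is \emph{moving} if its image contains a very general point.

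Spreading out over $k_0$ shows that a moving $f$ is a very general member of a family which dominates $Y$. Hence $f^*$ preserves pseudoeffectivity. If moreover $V$ and $Y$ are smooth and $f$ is generically finite onto its image, then $K_V-f^*K_Y$ is linearly equivalent to an effective divisor, by the ramification formula.

\section{The boundary of the pseudoeffective cone}\label{sec:MFS}

This section contains the inductive part of the proof. The condition in Theorem \ref{thm:A} may be lost when we add a multiple of $K_X$, so the induction involves a second class of divisors.

\begin{dfn}
Let $X$ be $\Q$-factorial and klt, and let $D$ and $\Theta$ be pseudoeffective divisors on $X$.
\begin{enumerate}[\normalfont (a)]
\item Given a Calabi--Yau g-pair on $X$, we call $D$ \emph{tame} if $\sigma_v(D)=0$ whenever $a(v)=0$.
\item We call $\Theta$ a \emph{klt class} if there is $\varepsilon>0$ with $\sigma_v(\Theta)\leq(1-\varepsilon)A_X(v)$ for all $v$. We call $D$ \emph{adjoint} if $\lambda D-K_X$ is a klt class for some rational $\lambda>0$.
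\item For a rational $c\geq0$, a \emph{$c$-structure} for $D$ is a g-pair $(X,B+M)$ with $K_X+B+M+cD\equiv0$ and $a(v)\geq c\sigma_v(D)$ for all $v$.
\item If $K_X$ is not pseudoeffective, then $s(D)$ is the largest $s\geq0$ for which $D+sK_X$ is pseudoeffective.
\end{enumerate}
\end{dfn}

A $0$-structure is just a Calabi--Yau g-pair; positive $c$ occurs only in Section \ref{sec:anti}. By (S1), a klt class remains one after adding a small multiple of a pseudoeffective divisor. So if ${-}K_X$ is a klt class, then every pseudoeffective divisor is adjoint. By \eqref{eq:BM}, this is the case if $X$ carries a klt Calabi--Yau g-pair.

We will prove the following statement for all $n$.

\medskip
\noindent$(\mathrm N_n)$ \emph{Let $(X,B+M)$ be a Calabi--Yau g-pair of dimension at most $n$, with $X$ $\Q$-factorial and klt. Then every tame divisor and every adjoint divisor on $X$ is num-effective.}
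\medskip

\begin{lem}\label{lem:BAB}
Given $n$ and $\varepsilon>0$, there is an integer $m$ with the following property. Let $(X,B+M)$ be a $\Q$-factorial $\varepsilon$-lc g-pair of dimension $n$ with $K_X+B+M$ not pseudoeffective. Then there are a birational contraction $X\dashrightarrow X'$, a Mori fibre space $X'\to Z$, and a covering family of curves in the fibres whose general member $C$ lies in $X'_{\mathrm{reg}}$ and satisfies
$$(B'+M')\cdot C<{-}K_{X'}\cdot C\leq m.$$
\end{lem}

\begin{proof}
An MMP for the g-pair ends with a Mori fibre space \cite[Lemma 4.4]{BZ16}, and $X'$ is $\varepsilon$-lc. The general fibres are $\varepsilon$-lc Fano varieties, so they are bounded \cite[Theorem 1.1]{Bir21}. Take general linear curve sections of a fibre in an embedding of bounded degree.
\end{proof}

\begin{prop}\label{prop:adjoint}
Let $X$ be $\Q$-factorial and klt with $K_X$ not pseudoeffective, and let $D$ be adjoint. Then $s(D)\in\Q$. For $\gamma=D+s(D)K_X$ there are a birational contraction $X\dashrightarrow Y$, a Mori fibre space $\pi\colon Y\to Z$ of $\Q$-factorial klt varieties, and an adjoint divisor $\gamma_Z$ on $Z$ such that:
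\begin{enumerate}[\normalfont (a)]
\item $\gamma-p_*q^*\pi^*\gamma_Z$ is $\Q$-linearly equivalent to an effective divisor, where $p,q$ resolve $X\dashrightarrow Y$,
\item if $\gamma$ has a $c$-structure, then so does $\gamma_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} We first find a Mori fibre space on which $\gamma$ is trivial. Write $s=s(D)$ and $\lambda D=K_X+\Theta_0$, with $\Theta_0$ a klt class. For rational $s'>s$, the divisor
$$K_X+\tfrac{1}{1+\lambda s'}\Theta_0=\tfrac{\lambda}{1+\lambda s'}(D+s'K_X)$$
is not pseudoeffective. This persists after adding a small ample divisor $A$. By Lemma \ref{lem:approx}, the class $\frac1{1+\lambda s'}\Theta_0+A$ contains an $\varepsilon$-lc boundary, with $\varepsilon$ independent of $s'$ and $A$. Lemma \ref{lem:BAB} gives $X'\to Z_0$ and a curve $C$ with
$$s\leq\frac{D'\cdot C}{-K_{X'}\cdot C}<s'.$$
If $rD$ is integral, the quotient lies in $\frac1{r\cdot m!}\Z$. It therefore equals $s$ when $s'$ is close to $s$. Thus $s\in\Q$, and $\gamma'$ is $\Q$-linearly trivial over $Z_0$. After rescaling we may write $\gamma=K_X+\Theta$, with $\sigma_v(\Theta)\leq(1-\varepsilon)A_X(v)$ for a new $\varepsilon>0$.

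\emph{Step 2.} Next we construct $Y$ and prove (a). Let $|H|$ be the movable linear system on $X$ induced by a very ample system on $Z_0$. Let $G$ be the sum of the prime divisors which are contracted by $X\dashrightarrow X'$ and dominate $Z_0$, and set $R=G+H$.

The divisor $\Theta'$ is ample over $Z_0$, and $H$ dominates every vertical divisor. Hence $\Theta+uR$ is big for large $u$, and then for all $u>0$ by convexity. Fix a rational $u>0$ with $uv(R)\leq\frac\varepsilon2A_X(v)$ for all $v$. By Lemma \ref{lem:approx} we have $\gamma+uR\sim_\Q K_X+\Delta$, with $(X,\Delta)$ klt and $\Delta$ big. Let $Y_1$ be a good minimal model of this pair \cite{BCHM10}, and let $Y_1\to Z_1$ be the associated fibration.

Both $\gamma$ and $R$ are numerically trivial on its general fibre, so $Y_1\dashrightarrow Z_0$ factors through $Z_1$. Pushing forward to $X'$ shows that $\dim Z_1=\kappa(X,\gamma+uR)\leq\dim Z_0$. Hence $Z_1\dashrightarrow Z_0$ is generically finite.

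The variety $Y_1$ is of Fano type over $Z_1$. A $\gamma$-MMP over $Z_1$ makes $\gamma$ the pullback of a divisor on a birational model $Z_2$ of $Z_1$. A $K$-MMP over $Z_2$ then gives a Mori fibre space $\pi\colon Y\to Z$ with $\gamma_Y\sim_\Q\pi^*\gamma_Z$. The last two programs are $\gamma$-nonpositive, so the map $X\dashrightarrow Y$ satisfies
\begin{equation}\label{eq:error}
\delta_v(\gamma)\geq-uv(R)\quad\text{for all }v.
\end{equation}
As $H$ may be moved in its linear system, $\delta_E(\gamma)\geq0$ for each prime divisor $E\subseteq X$ outside $G$. The components of $G$ dominate $Z_1$, and for these $\delta_E(\gamma)\geq0$ follows from (S4) on a very general fibre of $Y_1\to Z_1$. This proves (a).

\emph{Step 3.} We show that $\gamma_Z$ is adjoint. By \eqref{eq:push} and \eqref{eq:error},
$$A_Y(v)-\sigma_v(\Theta_Y)\geq A_X(v)-\sigma_v(\Theta)+\delta_v(\gamma)\geq\tfrac\varepsilon2A_X(v).$$
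So $\Theta_Y$ is a klt class. For ample $A$ on $Z$, the class $\Theta_Y+\pi^*A$ is big, and it contains a klt boundary by Lemma \ref{lem:approx}. Set $\Theta_Z=\gamma_Z-K_Z$. By \cite[Theorem 0.2]{Amb05}, the class $\Theta_Z+A$ contains a klt boundary too. Thus $\Theta_Z$ is pseudoeffective and $\sigma_w(\Theta_Z)\leq A_Z(w)$ for all $w$. Repeating the argument with the klt class $\Theta_Y+\eta\pi^*\Theta_Z$ for small $\eta>0$ gives $(1+\eta)\sigma_w(\Theta_Z)\leq A_Z(w)$.

\emph{Step 4.} Finally, push a $c$-structure forward to $Y$. Its log discrepancies become $a(v)-c\delta_v(\gamma)$, so it is a $c$-structure for $\gamma_Y$ by \eqref{eq:push}. The canonical bundle formula, \eqref{eq:cbf} and (S3) now give (b).
\end{proof}

We turn to tame divisors.

\begin{lem}\label{lem:descent}
Assume $(\mathrm N_{n-1})$. Let $(X,B+M)$ be a Calabi--Yau g-pair with $X$ $\Q$-factorial and klt, and let $D$ be tame. Let $X\dashrightarrow X'$ be a birational contraction to a $\Q$-factorial variety, and let $X'\to Z_0$ be a fibration with $\dim Z_0<n$. If $D'$ is numerically equivalent to a vertical divisor, then $D$ is num-effective.
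\end{lem}

\begin{proof}
We may assume that $D'$ is vertical. The induced g-pair on $X'$ is crepant to the given one, and it induces a Calabi--Yau g-pair on $Z_0$.

By flattening, choose an equidimensional model $\pi\colon W\to Z_1$ of the fibration, with $Z_1$ smooth over $\C$, and with birational morphisms $p\colon W\to X$ and $W\to X'$. The horizontal part of $p^*D$ is exceptional over $X'$. By (S4) on a very general fibre it is effective. Let $D_1$ be the largest divisor on $Z_1$ with $G:=p^*D-\pi^*D_1\geq0$.

Pull back to any resolution of $W$. The horizontal part of $G$ lies in $N_\sigma(p^*D)$, being exceptional on a general fibre. The vertical part misses a divisorial component over each prime divisor of $Z_1$, so it also lies in $N_\sigma(p^*D)$ by \cite[III.5.1, III.5.2 and III.5.7]{Nak04}. By (S2) and (S3), $D_1$ is pseudoeffective and $\sigma_{v|_{Z_1}}(D_1)\leq\sigma_v(D)$ for all $v$. Then \eqref{eq:cbf} shows that $\sigma_w(D_1)=0$ whenever $a_{Z_0}(w)=0$.

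Each vertical prime divisor of $X$ maps onto a prime divisor of $Z_1$, and the latter has $a_{Z_0}\leq1$ by \eqref{eq:cbf}. All these conclusions persist if we replace $Z_1$ by a higher log resolution and $D_1$ by its pullback. Apply Lemma \ref{lem:crepant} to $Z_1\to Z_0$, keeping all divisors with $a_{Z_0}\leq1$. The pushforward of $D_1$ to the resulting model is tame, hence num-effective. So $D_1$ is numerically equivalent to a divisor $R$ whose coefficients are nonnegative wherever $a_{Z_0}\leq1$. Then $D\equiv p_*(\pi^*R+G)\geq0$.
\end{proof}

The next lemma is where the condition on log canonical centres does its work.

\begin{lem}\label{lem:models}
Let $(X,B+M)$ be a $\Q$-factorial dlt Calabi--Yau g-pair, and let $D$ be tame. There is $\varepsilon>0$ such that for every ample divisor $A$, the divisor $D+A$ has a $\Q$-factorial $\varepsilon$-lc minimal model $X\dashrightarrow X_A$. This map is $D$-nonpositive and contracts exactly the components of $N_\sigma(D+A)$. The induced g-pair on $X_A$ is dlt, and $D$ stays tame.
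\end{lem}

\begin{proof}
By (S1) there is an effective $R\sim_\Q D+A$ which contains no log canonical centre, and which is the sum of an ample and an effective divisor. For small $\eta>0$, the divisor $K_X+B+\eta R+M\equiv\eta R$ is the log canonical class of a klt pair with big boundary. So an $R$-MMP terminates \cite{BCHM10}. It is $D$-nonpositive because $\delta_v(A)\leq0$, and $D$ stays tame by \eqref{eq:push}.

The MMP is crepant for $(X,B+M)$, and it is an isomorphism off $R$. Hence the g-pair stays dlt. The numbers $a(E)$ lie in $\frac1r\Z$ for a fixed integer $r$. If $a(E)>0$, then $A_{X_A}(E)\geq\frac1r$. If $a(E)=0$, then the centre of $E$ meets the smooth locus, so $A_{X_A}(E)\geq1$.
\end{proof}

\begin{prop}\label{prop:boundary}
Assume $(\mathrm N_{n-1})$. Let $(X,B+M)$ be a Calabi--Yau g-pair of dimension $n$, with $X$ $\Q$-factorial and klt and $K_X$ not pseudoeffective. Then $s(D)\in\Q$ and $D+s(D)K_X$ is num-effective in each of the following cases:
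\begin{enumerate}[\normalfont (a)]
\item $D$ is adjoint,
\item the g-pair is dlt, $D$ is tame and $N_\sigma(D)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Proposition \ref{prop:adjoint} with $c=0$.

For (b), suppose first that $s(D)=0$. We may assume that $D$ is integral. Take $\varepsilon$ from Lemma \ref{lem:models} and $m$ from Lemma \ref{lem:BAB}. Choose $A$ so small that $K_X+m(D+A)$ is not pseudoeffective. This remains true on $X_A$, since $X\dashrightarrow X_A$ is small. Apply Lemma \ref{lem:BAB} to $X_A$ with zero boundary and nef part $m(D+A)$. The resulting curve has $0\leq D'\cdot C<1$, so $D'\cdot C=0$. Now Lemma \ref{lem:descent} applies.

Suppose next that $s(D)>0$. We claim that $\sigma_v(D)\leq Ca(v)$ for all $v$. Let $p\colon W\to X$ be a log resolution on which the nef part descends, and let $S$ be the sum of the prime divisors on $W$ with $a=0$. Then $a(v)\geq\varepsilon_0A_{(W,S)}(v)$ for some $\varepsilon_0>0$.

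For an ample divisor $H$ on $W$ and rational $0<t\leq1$, tameness gives an effective $R_t\sim_\Q p^*D+tH$ which contains no stratum of $S$. The restrictions of $R_t$ to the strata, including $W$ itself, have bounded degree and hence bounded multiplicities. By inversion of adjunction, $(W,S+\eta R_t)$ is log canonical for some $\eta>0$ independent of $t$. Letting $t\to0$ proves the claim.

Fix a rational $s'\in(0,s(D))$. For small $\lambda>0$ we have
$$\lambda(D+s'K_X)-K_X\equiv(1-\lambda s')(B+M)+\lambda D.$$
By the claim and \eqref{eq:BM}, this class has $\sigma_v\leq(1-\lambda s')A_X(v)$. So $D+s'K_X$ is adjoint, and (a) applies.
\end{proof}

\section{Metrics on the anticanonical bundle}\label{sec:metrics}

Let $X$ be terminal with $L={-}K_X$ nef. For a prime divisor $E$ on a resolution $p\colon W\to X$, let $\tau_E$ be the largest $t$ such that $p^*L-tE$ is pseudoeffective. Set
$$\alpha(L)=\inf_E A_X(E)/\tau_E\in(0,\infty].$$
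Here we produce the metric needed for the Hard Lefschetz theorem when $\alpha(L)>1$. We begin with a form of H\"ormander's estimate. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\infty,-2]$ and to $0$ on $[-1,\infty)$.

\begin{lem}\label{lem:cutoff}
Let $u,\psi_0,\psi_1$ be plurisubharmonic functions on a Stein manifold $U$, with $\psi_1$ locally bounded and $g:=\psi_0-\psi_1\leq0$. Let $\lambda>0$, and let $f$ be a holomorphic form of top degree with $\int_U|f|^2e^{-u-(\lambda+1)\psi_1}<\infty$. Then there is a holomorphic form $f'$ with
$$\int_U|f'-\chi(g)f|^2e^{-u-\lambda\psi_0-\psi_1}\leq C_\lambda\int_{\{g\leq-1\}}|f|^2e^{-u-(\lambda+1)\psi_1},$$
where $C_\lambda$ depends only on $\lambda$.
\end{lem}

\begin{proof}
Suppose first that the three functions are smooth. The weight $\Phi=u+\lambda\psi_0+\log(e^{\psi_0}+e^{\psi_1})$ differs from $u+\lambda\psi_0+\psi_1$ by at most $\log2$, and
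$$i\partial\bar\partial\Phi\geq e^g(1+e^g)^{-2}\,i\partial g\wedge\bar\partial g.$$
Solve $\bar\partial w=\chi'(g)\,\bar\partial g\wedge f$ with the $L^2$ estimate for $\Phi$, and put $f'=\chi(g)f-w$. The right-hand side of this equation is supported in $\{-2\leq g\leq-1\}$, which gives the bound.

In general, embed $U$ in an affine space and use a holomorphic retraction and convolution. This gives decreasing smooth approximations on an exhaustion by Stein domains, and it preserves $\psi_0\leq\psi_1$. Pass to the limit by Montel's theorem and Fatou's lemma on the left, and by dominated convergence on the right.
\end{proof}

\begin{thm}\label{thm:lelong}
If $\alpha(L)>1$, then on a log resolution $p\colon W\to X$ the divisor $p^*L$ has a singular metric with semipositive curvature and zero Lelong numbers.
\end{thm}

\begin{proof}
\emph{Step 1.} Fix a smooth metric on $p^*L$ with curvature $\theta$. Fix an ample divisor $A$ on $X$, and a smooth metric on $p^*A$ with curvature $\omega\geq0$. For $t\in[0,1]\cap\Q$, let $\varphi_t$ be the largest nonpositive $(\theta+t\omega)$-psh function on $W$. It is bounded for $t>0$, and it decreases to $\varphi:=\varphi_0$ as $t\to0$.

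The metric $e^{-\varphi}$ on ${-}K_X$ defines a measure $\mu$ on $W$. Up to a smooth positive factor its density is $|s_E|^2e^{-\varphi}$, where $E=K_W-p^*K_X$. We have $v(\varphi)\leq A_X(v)/\alpha(L)$ for all $v$. So $\mu$ is finite by the valuative criterion of integrability \cite[Theorem B.5]{BBJ21}, applied to the section $s_{\lceil E\rceil}$ and the weight $\varphi+\log|s_{\lceil E\rceil-E}|^2$.

\emph{Step 2.} Suppose that $\varphi$ has positive Lelong number at $x$. Choose a positive integer $\lambda$ such that $e^{-\lambda\varphi}$ is not $\mu$-integrable near $x$, and set $b=\lambda+1$. Given $t>0$, choose $m$ such that $mb(L+tA)$ is Cartier and basepoint free. Among its sections $F$ with a prescribed nonzero value at $p(x)$, choose one which minimises
$$N(F)=\int|F|^{2/m}e^{-b\varphi_t}\,d\mu.$$

Put $S=\sup|F|^{2/m}$. Then $|F|^{2/m}=Se^{b\psi}$, where $\psi$ is $(\theta+t\omega)$-psh and $\sup\psi=0$. Hence $\psi\leq\varphi_t$. The normalised $(\theta+\omega)$-psh functions form a compact set, so $N(F)\geq S\int e^{b\psi}d\mu\geq S/C_1$. Therefore
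\begin{equation}\label{eq:density}
|F|^{2/m}e^{-b\varphi_t}\leq C_1N(F).
\end{equation}
Here and below, the constants are independent of $t$ and $m$.

\emph{Step 3.} Apply Lemma \ref{lem:cutoff} on a small affine open subset of $X_{\mathrm{reg}}$ on which the bundles are trivial. Take for $\psi_0$ and $\psi_1$ the weights on $L+tA$ defined by $\varphi$ and $\varphi_t$. Take for $u$ the sum of $(1-\frac1m)\log|F|^2$, computed in the trivialisation, and the weight on $L$ defined by $\varphi$. With $g=\varphi-\varphi_t$, the lemma and \eqref{eq:density} give $F'$ such that
$$\int|F'-\chi(g)F|^2|F|^{-2+2/m}e^{-\lambda\varphi-\varphi_t}\,d\mu\leq C_2\,\mu(g\leq-1)\,N(F).$$
Since $\varphi\leq\varphi_t$, it follows that
$$I:=\int|F'|^2|F|^{-2+2/m}e^{-b\varphi_t}\,d\mu\leq C_3\,\mu(g\leq-1)\,N(F).$$

Thus $F'$ is locally square integrable on $X_{\mathrm{reg}}$, and it extends to $X$ by normality. Near $x$ we have $\chi(g)=1$, so the first estimate and the choice of $\lambda$ force $F'(p(x))=F(p(x))$. Minimality and H\"older's inequality give
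$$N(F)\leq N(F')\leq I^{1/m}N(F)^{1-1/m}.$$
Hence $\mu(\varphi-\varphi_t\leq-1)\geq1/C_3$ for all $t>0$. This is impossible, because $\mu$ is finite and $\varphi_t-\varphi\to0$ almost everywhere.
\end{proof}

\section{The anticanonical class}\label{sec:anti}

We now settle the first of the two cases left over from Section \ref{sec:MFS}.

\begin{thm}\label{thm:anti}
Assume $(\mathrm N_{n-1})$. Let $(X,B+M)$ be a Calabi--Yau g-pair of dimension $n$, with $X$ $\Q$-factorial and klt. Then ${-}K_X$ is num-effective.
\end{thm}

\begin{proof}
\emph{Step 1.} We may pass to a crepant model, since ${-}K$ pushes forward to ${-}K$. So assume that the g-pair is dlt and that $K_X\not\equiv0$. Then $M$ is tame and $N_\sigma(M)=0$. By Proposition \ref{prop:boundary}(b), the divisor $M+sK_X\equiv(1-s)M-sB$ is num-effective for $s=s(M)$. If $B\neq0$, then $s<1$, so $M$ and ${-}K_X$ are num-effective. We have shown:
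\begin{equation}\label{eq:Bnonzero}
\text{the theorem holds for dlt g-pairs with }B\neq0.
\end{equation}

If $B=0$, then the g-pair is klt. Apply Theorem \ref{thm:LT} to $(X,(1+\eta)M)$ for small $\eta>0$. This reduces us to the case where ${-}K_X$ is nef. By passing to a $\Q$-factorial terminalisation and using \eqref{eq:Bnonzero}, we may assume that $X$ is terminal and $L={-}K_X$ is nef. Suppose that $L$ is not num-effective.

\emph{Step 2.} We claim:
\begin{enumerate}[\normalfont (i)]
\item $L$ dominates no nonzero effective divisor,
\item every pseudoeffective $\Q$-divisor dominated by $L$ is numerically proportional to $L$.
\end{enumerate}
All pseudoeffective divisors on $X$ are adjoint, so Proposition \ref{prop:boundary}(a) applies to them. If $R\neq0$ is effective and $L-R$ is pseudoeffective, then $(1-s)L-R$ is num-effective for some $s$. This forces $s<1$ and makes $L$ num-effective, which proves (i). For $D$ as in (ii), the num-effective divisor $D-s(D)L$ is dominated by $L$, so it is numerically trivial by (i).

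\emph{Step 3.} In this step we show that $\alpha(L)\leq1$.

First, $X$ is rationally connected. Otherwise, by \cite{MW25}, a quasi-\'etale cover of $X$ has a locally constant MRC fibration over a positive-dimensional canonical variety with trivial canonical class. Its fibre $F$ is rationally connected, so $\kappa(F,{-}K_F)\geq0$ by $(\mathrm N_{n-1})$. In this situation \cite[Theorem F]{LMPTX23} says that the anticanonical class of the cover is num-effective, a contradiction.

Suppose that $\alpha(L)>1$, and let $p\colon W\to X$ be a log resolution. The polynomial $\chi(W,K_W+mp^*L)$, for sufficiently divisible $m$, is nonzero at $m=0$. So for some $j$, the group $H^{n-j}(W,K_W+mp^*L)$ is nonzero for infinitely many $m>0$. Theorem \ref{thm:lelong} and the Hard Lefschetz theorem \cite[Theorem 0.1]{DPS01} give $H^0(W,\Omega^j_W(mp^*L))\neq0$ for these $m$.

By \cite[Lemma 4.1]{LP18}, some exterior power of $\Omega_W^j$ has an invertible subsheaf $\OO_W(Q)$ such that $Q+mp^*L\sim R_m\geq0$ for infinitely many $m$. The divisor ${-}p_*Q$ is pseudoeffective by Ou's theorem, in the form \cite[Theorem 4.1]{LMPTX23}. So $L$ dominates $p_*R_m$, and $p_*R_m=0$ by (i). Comparing two values of $m$ gives $L\equiv0$, a contradiction.

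\emph{Step 4.} Write $\alpha=\alpha(L)\leq1$. We construct a birational morphism $h\colon Y\to X$ from a $\Q$-factorial klt variety, with a single exceptional divisor $E$, such that
\begin{equation}\label{eq:close}
A_X(E)-1<\alpha\tau_E.
\end{equation}

Fix an ample divisor $A$. By \cite[Theorem 1.8]{Bir21} there is $t_0\in(0,1]$ with the following property: if $(X,G)$ is $\frac12$-lc and $2(L+A)-G$ is pseudoeffective, then $(X,(1+t_0)G)$ is log canonical. Choose a prime divisor $F$ on a resolution $p\colon W\to X$, and a positive rational $b<\tau_F$, with $A_X(F)/b<(1+t_0)\alpha$. For every prime divisor $T$ over $X$ we have
\begin{equation}\label{eq:tau}
b\ord_T(F)+\sigma_T(p^*L-bF)\leq\tau_T.
\end{equation}
Apply Lemma \ref{lem:approx} to $p^*(L+A)-bF$ and add $bF$. We obtain an effective $G\sim_\Q L+A$ with $\ord_F(G)\geq b$ and $\ord_T(G)\leq\tau_T+\frac{t_0}2A_X(T)$ for all $T$.

Let $c$ be maximal such that $(X,cG)$ is $\frac12$-lc, and let $E$ have log discrepancy $\frac12$ for this pair. As $c\leq A_X(F)/b<2$, the pair $(X,(1+t_0)cG)$ is log canonical. Testing this at $F$ gives $c<\alpha$, and testing it at $E$ gives $A_X(E)\leq1/t_0$. Hence
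$$A_X(E)-\tfrac12=c\ord_E(G)<c\tau_E+\tfrac12.$$
This proves \eqref{eq:close} and shows that $\tau_E>0$. By (i), $E$ is exceptional over $X$. Extract it by applying Lemma \ref{lem:crepant} to $(X,cG)$.

\emph{Step 5.} Write $K_Y={-}h^*L+eE$, where $e=A_X(E)-1>0$. Let $b\leq\tau_E$ and $c$ be positive rational numbers with $e/b\leq c<\alpha$. They exist by \eqref{eq:close}. Put $\gamma_b=h^*L-bE$, and consider the g-pair on $Y$ with boundary $(cb-e)E$ and nef part $(1-c)h^*L$. Its canonical class is ${-}c\gamma_b$. As in \eqref{eq:tau},
$$a(T)-c\sigma_T(\gamma_b)\geq A_X(T)-c\tau_T\geq(1-c/\alpha)A_X(T).$$
So this is a $c$-structure for $\gamma_b$, and ${-}K_Y$ is a klt class by \eqref{eq:BM}. In particular, all pseudoeffective divisors on $Y$ are adjoint.

We have $\gamma_b+sK_Y=(1-s)h^*L-(b-se)E$ and $b>e$. Hence $s=s(\gamma_b)$ is less than $1$, and $\tau_E=(b-se)/(1-s)$. This number is rational by Proposition \ref{prop:adjoint}, so we may take $b=\tau_E$. The divisor $\gamma=h^*L-\tau_EE$ then has $s(\gamma)=0$, and it has $c$-structures for two values $0<c_1<c_2$. It is not num-effective, since $L$ is not.

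Starting from $(Z_0,\gamma_0)=(Y,\gamma)$, apply Proposition \ref{prop:adjoint} as long as $s(\gamma_i)=0$. No $\gamma_i$ is num-effective, and each has a $c_1$-structure and a $c_2$-structure. So no $K_{Z_i}$ is pseudoeffective. The dimension drops at every step, so we reach $k\geq1$ with $s(\gamma_k)>0$.

Let $(Z_k,B_k+M_k)$ be the $c_1$-structure. As $\gamma_k$ dominates ${-}K_{Z_k}$, it dominates $B_k$ and $M_k$. Comparison with the $c_2$-structure shows that $B_k+M_k-(c_2-c_1)\gamma_k$ is pseudoeffective. Hence $B_k+M_k\not\equiv0$.

\emph{Step 6.} Suppose that $B_k\neq0$. Pulling back through the tower and using Proposition \ref{prop:adjoint}(a), we get a nonzero effective divisor on $Y$ dominated by $\gamma$. It does not contain $E$, by the definition of $\tau_E$. Its image on $X$ contradicts (i).

Thus the nef part is not numerically trivial. Let $N\not\equiv0$ be its pullback to a sufficiently high log resolution $p\colon W\to X$. The Negativity lemma, applied at each stage of the tower, shows that $L$ dominates $p_*N$; it also shows that $p_*N\not\equiv0$. By (ii) we may rescale $N$ so that $p_*N\equiv L$.

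The divisor $N$ is trivial on the general fibres of $W\to Z_1$, which are uniruled. So $K_W+N$ is not pseudoeffective. It follows that the g-pair on $X$ with zero boundary and nef part $N$ has log discrepancy less than $1$ at some exceptional divisor of $W$. For the nef part $p^*L$, all these log discrepancies exceed $1$. A suitable convex combination of $N$ and $p^*L$ therefore defines a klt Calabi--Yau g-pair with a log discrepancy in $(0,1)$. By Lemma \ref{lem:crepant} it has a crepant klt model with nonzero boundary. Then $L$ is num-effective by \eqref{eq:Bnonzero}, a contradiction.
\end{proof}

\section{Multiplicities at very general points}\label{sec:mult}

For a big divisor $H$, let $\tau(H)$ be the supremum of $\mult_zG$ over effective $G\sim_\Q H$, where $z$ is a very general point. Equivalently, it is the pseudoeffective threshold on the blowup of $z$. This section provides an upper and a lower estimate for such multiplicities. They will contradict each other in Section \ref{sec:CY}.

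\subsection{The upper estimate}

By convention, the volume on a point is $1$.

\begin{prop}\label{prop:centre}
Let $Y$ be $\Q$-factorial and klt of dimension $N$. Let $H$ be nef and big, and let $\Lambda$ be an integral Weil divisor with $H-K_Y-\Lambda$ pseudoeffective. Let $z$ be very general, let $\theta>0$ be rational, and let $0\leq G\sim_\Q H$ have $\mult_zG\geq(N+1)\theta$. Then there is a subvariety $V\ni z$ of dimension $d<N$ with $\mult_VG\geq\theta$ such that, on a resolution $\widetilde V$ of $V$,
$$\theta^N\vol\big(K_{\widetilde V}+\lceil\Lambda|_{\widetilde V}\rceil\big)\leq2(N+\theta)^dH^N.$$
\end{prop}

\begin{proof}
Add to $H$ and $G$ a small effective ample divisor which misses $z$. It then suffices to treat ample $H$ and to prove the bound without the factor $2$.

\emph{Step 1.} Take $k$ sufficiently divisible. For $1\leq i\leq N+1$, let $\mathfrak d_i\subseteq|kH|$ consist of the members with multiplicity at least $ik\theta$ at $z$. Choose components $V_i$ of their base loci with $z\in V_1\subseteq\dots\subseteq V_{N+1}\neq Y$. For dimension reasons $V_i=V_{i+1}=:V$ for some $i$.

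Differentiating with respect to the point $z$, as in \cite[Proposition 2.3]{EKL95}, shows that every member of $\mathfrak d_{i+1}$ has multiplicity at least $k\theta$ along $V$. In particular $\mult_VG\geq\theta$. Intersect $N-d$ general members of $\mathfrak d_{i+1}$ one at a time, discarding at each step the components which do not contain $V$. This gives
\begin{equation}\label{eq:bezout}
\theta^{N-d}\,H^d\cdot V\leq H^N,
\end{equation}
and we are done if $d=0$.

Assume that $d>0$. At the generic point of $V$, the base ideal of $\mathfrak d_{i+1}$ has log canonical threshold at most $N/(k\theta)$. Averaging many general members, we obtain an effective $\Gamma\sim_\Q cH$ with $c\leq N/\theta$, such that $(Y,\Gamma)$ is log canonical at that point and has $V$ as a log canonical centre.

\emph{Step 2.} Let $F$ be the normalisation of $V$. We claim that the Weil divisor
$$Q=(K_Y+\Gamma+\Lambda)|_F-K_F-\lceil\Lambda|_F\rceil$$
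is $\R$-linearly equivalent to an effective divisor after adding any ample divisor.

Choose a Cartier divisor $A$ and an integer $r$ such that $r(\Lambda+A)$ is very ample, and let $R$ be a general member of its linear system. Let $\rho\colon Y'\to Y$ be the associated cyclic cover of degree $r$, so that $K_{Y'}=\rho^*(K_Y+(1-\frac1r)R)$. The divisor $\rho^*\Lambda$ is Cartier over $Y\setminus R$ and over $Y_{\mathrm{reg}}$.

Let $F'$ be the normalisation of a component of $\rho^{-1}(V)$, with the finite map $\nu\colon F'\to F$. That component is a log canonical centre of $(Y',\rho^*\Gamma)$. By subadjunction \cite[Theorem 1.2]{FH23},
$$\nu^*\big((K_Y+\Gamma+(1-\tfrac1r)R)|_F\big)\sim_\R K_{F'}+B'+M',$$
where $B'\geq0$ and $M'$ is the pushforward of a nef divisor.

As $R$ is general, $R|_F$ is reduced, its components are not components of $\Lambda|_F$, and $\nu$ has ramification index $r$ over them. At any other prime divisor of $F'$, with ramification index $e$, the coefficient of $\nu^*(\Lambda|_F)$ is an integer. So the coefficient of $\nu^*(\lceil\Lambda|_F\rceil-\Lambda|_F)$ there is at most $e-1$. The Hurwitz formula now shows that $\nu^*Q-M'$ is $\R$-linearly equivalent to an effective divisor. Pushing forward proves the claim.

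Since $V$ is moving, the claim gives
$$\vol\big(K_{\widetilde V}+\lceil\Lambda|_{\widetilde V}\rceil\big)\leq\vol\big((K_Y+\Gamma+\Lambda)|_F\big)\leq(1+N/\theta)^d\,H^d\cdot V.$$
We conclude by \eqref{eq:bezout}.
\end{proof}

\begin{lem}\label{lem:volume}
For each $d$ there is $c_d>0$ with the following property. If $V$ is smooth of dimension $d$, if $K_V$ and an integral divisor $D$ are pseudoeffective, and if $K_V+D$ is big, then $\vol(K_V+D)\geq c_d$.
\end{lem}

\begin{proof}
Put $N=K_V+D$. On a resolution $g\colon V'\to V$ write $g^*N\sim_\Q A+E$, with $A$ ample and $E\geq0$ having simple normal crossings support. The integral divisor $N'=g^*N-\lfloor E\rfloor$ is $\Q$-linearly equivalent to a big log smooth klt boundary $\Gamma$.

A minimal model $V''$ of $(V',\frac12\Gamma)$ is $\frac12$-lc. On it, the pushforward $N''$ of $2K_{V'}+N'$ is integral, nef and big, and $N''-K_{V''}$ is pseudoeffective. By \cite[Theorem 1.1]{Bir23}, $|mN''|$ is birational for some $m$ depending only on $d$. Hence
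$$m^{-d}\leq\vol(2K_{V'}+N')\leq\vol(2K_V+N)\leq3^d\vol(N).\qedhere$$
\end{proof}

\subsection{The lower estimate}\label{subsec:bundle}

Let $X$ be $\Q$-factorial and terminal of dimension $n\geq2$, with $K_X\sim0$. Let $L$ be a pseudoeffective Cartier divisor, let $A$ be an ample $\Q$-divisor, and put $P=L+A$. Subscripts $1$ and $2$ denote pullbacks from the factors of $X\times X$. Following \cite{Ope26a}, consider
$$Y=\mathbb P\big(\OO(L_1)\oplus\OO(L_2)\big)\to X\times X,$$
with tautological divisor $\Lambda$ and disjoint sections $B_i\sim\Lambda-L_i$. Set $B=B_1+B_2$ and $H=\Lambda+P_1+P_2$. Then $K_Y+B\sim0$ and
\begin{equation}\label{eq:weights}
H^0(Y,kH)=\bigoplus_{a+b=k}H^0(X,kP+aL)\otimes H^0(X,kP+bL).
\end{equation}

Let $k$ be large and divisible, and let $0\leq a\leq k$. By \cite[Corollary V.1.4]{Nak04}, both $\frac k2P+aL$ and $2kP-aL$ have nonzero sections. So $h^0(\frac k2P)\leq h^0(kP+aL)\leq h^0(3kP)$, and
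\begin{equation}\label{eq:volH}
C_n^{-1}\vol(P)^2\leq\vol(H)\leq C_n\vol(P)^2.
\end{equation}
We write $C_n$ and $c_n$ for positive constants which depend only on $n$.

\begin{prop}\label{prop:jets}
We have $\vol(P)^{1/(n+1)}\leq C_n\big(\tau(P)+\tau(H)\big)$.
\end{prop}

\begin{proof}
Put $U=X_{\mathrm{reg}}$ and $v=\vol(P)$. Let $Y^\circ$ be the part of $Y\setminus B$ over $U\times U$. It is the $\C^*$-bundle of isomorphisms between the fibres of $\OO(L)$ at two points. The identity maps form a section $\Sigma\simeq U$ over the diagonal. The conormal bundle of $\Sigma$ is an extension of $\OO_U$ by $\Omega^1_U$, and $H|_\Sigma\sim_\Q2P+L$.

\emph{Step 1.} We claim that for $l$ large and divisible, and for all $i\geq0$,
\begin{equation}\label{eq:count}
h^0\big(U,S^i\Omega^1_U(lP)\big)\leq2l^nv\cdot\rk S^i\Omega^1_U.
\end{equation}
The ample model $X_0$ of $P$ exists by \cite{BCHM10}. It has canonical singularities and trivial canonical class. Let $C\subseteq X_0$ be the intersection of $n-1$ general members of $|eP|$, with $e$ large and divisible. We may regard $C$ as a curve in $U$. By Miyaoka's generic semipositivity theorem $\Omega^1_U|_C$ is nef of degree zero, so its symmetric powers are semistable of degree zero.

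Filter sections by their order $a$ along $C$. The conormal bundle of $C$ is $\OO_C(-eP)^{\oplus(n-1)}$, so only $a\leq l/e$ contributes. A semistable bundle of slope $\mu\geq0$ on a curve has at most $(\mu+1)$ times its rank independent sections. The left-hand side of \eqref{eq:count} is therefore at most
$$\binom{\lfloor l/e\rfloor+n-1}{n-1}(le^{n-1}v+1)\rk S^i\Omega^1_U,$$
which proves the claim.

\emph{Step 2.} Let $r=h^0(Y,kH)$. We apply \eqref{eq:count} with $l=4k$, using a section of $2kP-kL$. It shows that vanishing to order $j$ along $\Sigma$ imposes at most $C_nj^{n+1}k^nv$ conditions on $H^0(Y,kH)$. By \eqref{eq:volH}, for large $k$ a subspace of dimension at least $r/2$ vanishes along $\Sigma$ to order
$$j=\lfloor c_nkv^{1/(n+1)}\rfloor.$$

Put $m=\lfloor k\tau(H)\rfloor$. We may assume that $j>m$. A section of $kH$ is determined by its $m$-jet at a very general point. So the exterior product $w$ of the $m$-jets of a basis is a nonzero section of $\bigwedge^rJ^m(kH)$ on $Y^\circ$. By choosing the basis adapted to the subspace above, we see that $w$ vanishes along $\Sigma$ to order $\ell\geq r(j-m)/2$.

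\emph{Step 3.} On $Y^\circ$ we have $H\sim_\Q P_1+P_2+L_1$. The jet bundle is $\C^*$-equivariant, so it descends to a bundle $\mathcal J$ on $U\times U$. This bundle has a filtration with quotients $S^i\Omega^1_{U\times U}(k(P_1+P_2+L_1))$, where $i\leq m$.

Now compute $w$ in a basis adapted to \eqref{eq:weights}; this changes it by a scalar. We find that $w$ is a section of $\bigwedge^r\mathcal J\otimes\OO(b(L_2-L_1))$ on $U\times U$, for some $0\leq b\leq rk$. It vanishes to order at least $\ell$ along the diagonal.

Restrict $w$ to $U\times\{y\}$ for very general $y$, and take its leading term in the induced filtration. We obtain a nonzero section of
$$(\Omega^1_U)^{\otimes i}(rkP+aL),\qquad i\leq rm,\quad0\leq a\leq rk,$$
which vanishes to order at least $\ell$ at $y$.

\emph{Step 4.} Let $W$ be a resolution of the blowup of $X$ at $y$, and let $E$ be the divisor over $y$. Up to divisors over $X\setminus U$, the section embeds $\OO_W(\ell E-rkP-aL)$ in $(\Omega^1_W)^{\otimes i}$.

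Since $K_W$ is pseudoeffective, every torsion-free quotient of $\Omega^1_W$ has pseudoeffective determinant \cite[Theorem 1.2]{CP19}. So for each movable class $\beta$ we have $\mu_\beta^{\max}(\Omega^1_W)\leq K_W\cdot\beta$. Maximal slopes are additive in tensor products \cite[Theorem 4.2]{GKP16a}. By \cite{BDPP13}, it follows that $rkP+aL+(i(n-1)-\ell)E$ is pseudoeffective on the blowup. Hence
$$\tfrac12r(j-m)\leq\ell\leq(n-1)rm+2rk\tau(P).$$
Divide by $rk$ and let $k\to\infty$.
\end{proof}

\section{Varieties with trivial canonical class}\label{sec:CY}

This section proves the second case left over from Section \ref{sec:MFS}.

\begin{thm}\label{thm:CY}
Assume $(\mathrm N_{n-1})$. If $X$ is klt of dimension $n$ with $K_X\equiv0$, then every pseudoeffective $\Q$-Cartier divisor $L$ on $X$ is num-effective.
\end{thm}

Suppose that $L$ is not num-effective. Then $n\geq2$ and $L$ is not big. After taking the index one cover and a terminalisation, we may assume that $X$ is $\Q$-factorial and terminal with $K_X\sim0$. Subtract from $L$ those terms of $N_\sigma(L)$ which have rational coefficients, and rescale. By (S2) we may then assume:
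\begin{equation}\label{eq:irrational}
L\text{ is Cartier, and all nonzero coefficients of }N_\sigma(L)\text{ are irrational}.
\end{equation}

We use Lehmann's pseudoeffective reduction of $L$, as stated in \cite[\S2]{GL13}, together with \cite[Theorem 5.3]{Leh15}. They give a resolution $\phi\colon W\to X$, a fibration $g\colon W\to T$ and an $\R$-divisor $D_T$ with $P_\sigma(\phi^*L)\equiv P_\sigma(g^*D_T)$, such that $g$ contracts every $L$-trivial curve through a very general point.

\begin{lem}\label{lem:nocurve}
No moving curve $C$ on $W$ has $\phi^*L\cdot C=K_W\cdot C=0$.
\end{lem}

\begin{proof}
The divisor $N_\sigma(g^*D_T)$ is vertical. So for a sufficiently ample effective divisor $A_T$ on $T$ and $R=\phi_*g^*A_T$, we have $L+R\equiv G\geq0$.

Suppose that $C$ exists. Then $g$ contracts $C$. As $X$ is terminal, $C$ meets no $\phi$-exceptional divisor. Hence $\phi^*(G+R)\cdot C=0$, and $G+R$ is not big. By Theorem \ref{thm:GMM}, for small $\eta>0$ the pair $(X,\eta(G+R))$ has a good minimal model, with an associated fibration onto a variety of dimension less than $n$. Both $G$ and $R$ become vertical. So $L\equiv G-R$ is num-effective by Lemma \ref{lem:descent}, a contradiction.
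\end{proof}

Fix an ample $\Q$-divisor $A$ and put $P=L+A$. We treat two cases at once:
\begin{enumerate}[\normalfont (I)]
\item $Y=X$, $H=P$, $\Lambda=L_1=L$ and $B=B_1=0$,
\item $Y$, $H$, $\Lambda$, $L_i$ and $B=B_1+B_2$ are as in \S\ref{subsec:bundle}.
\end{enumerate}
The \emph{base} is $X$ in case (I) and $X\times X$ in case (II). In both cases $(Y,B)$ is plt, $K_Y+B\sim0$ and $\Lambda\sim L_i+B_i$.

There is an effective $G\sim_\Q H+B$ which contains no component of $B$. In case (II) this follows from $H+B\sim_\Q3B_i+(3L_i+A_1+A_2)$ for $i=1,2$. For small $\eta>0$, the pair $(Y,(1-\eta)B+\eta G)$ is klt with log canonical class $\eta H$. So $H$ has a $\Q$-factorial klt minimal model $Y'$ \cite{BCHM10}, and we denote pushforwards to it by primes. No $B_i$ is contracted, since none lies in the stable base locus of $H$.

Fix a common resolution $\widetilde Y$ with $q\colon\widetilde Y\to Y'$, such that each projection $r_i\colon\widetilde Y\to X$ factors through $W$. By (S5),
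\begin{equation}\label{eq:Gi}
q^*L_i'=P_\sigma(r_i^*L)+G_i\quad\text{with }G_i\geq0.
\end{equation}

\begin{lem}\label{lem:big}
Let $V$ be smooth with $0<\dim V<\dim Y$. Let $f\colon V\to\widetilde Y$ be moving, and assume that $V$ is generically finite over its image in the base. Then $K_V$ is pseudoeffective and $K_V+f^*q^*\Lambda'$ is big.
\end{lem}

\begin{proof}
The first statement holds because the base is not uniruled. For the second, take a counterexample of minimal dimension and put $D=f^*q^*\Lambda'$. We may replace $V$ by higher birational models.

\emph{Step 1.} We first determine the structure of $V$. Observe that
\begin{equation}\label{eq:kappa0}
\text{every effective divisor dominated by }K_V+D\text{ has Iitaka dimension }0.
\end{equation}
Otherwise, after resolving a pencil, $K_V+D$ dominates a very general fibre $F$ of a fibration over a curve. Either $F$ is a point, or $(K_V+D)|_F$ is big by minimality. In both cases $K_V+D$ is big.

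By Theorem \ref{thm:GMM} and \eqref{eq:kappa0}, we may assume that there is a birational morphism $V\to V_0$, with $V_0$ $\Q$-factorial and terminal and $K_{V_0}\sim_\Q0$. The pushforward $D_0$ of $D$ is not big, because $K_V$ dominates all exceptional divisors.

By \cite[Theorem 1.5]{HP19}, a quasi-\'etale cover of $V_0$ is a product of an abelian variety and of singular Calabi--Yau and irreducible symplectic varieties. Only the abelian factor is irregular, so the pullback of $D_0$ is a sum of divisors from the factors. One of these is not big. A resolution of a very general slice in the direction of that factor is again a counterexample.

We may therefore assume that $V_0$ is terminal and is abelian, Calabi--Yau or irreducible symplectic, with $D_0$ $\Q$-Cartier.

\emph{Step 2.} We show that $D_0$ is num-effective. This is classical if $V_0$ is abelian, and it follows from $(\mathrm N_{n-1})$ if $\dim V<n$. Otherwise we are in case (II), and the tangent sheaf of $V_0$ is stable \cite[Proposition 8.20]{GKP16b}.

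Set $f_i=r_i\circ f$. The image of $f_i$ is not uniruled, so its differentials generate a subsheaf of $\Omega^{[1]}_{V_0}$ of nonnegative degree. By stability, each $f_i$ is constant or generically finite. Hence $\dim V=n$.

Suppose that $f_2$, say, is constant. Its value is very general, so $f(V)$ misses the support of $P_\sigma(r_2^*L)$, which does not dominate $X$. By \eqref{eq:Gi}, $D\sim_\Q f^*(G_2+q^*B_2')\geq0$, as required.

Suppose now that both $f_i$ are generically finite. Spread $V$ out to a smooth family $\mathcal V\to S$ with a dominant map $(f_1,f_2)\colon\mathcal V\to W\times W$. Let $\omega$ be a nonzero holomorphic $n$-form on $W$. Since $h^0(V,K_V)=1$, after shrinking $S$ there is a function $\lambda$ on $S$ such that $f_2^*\omega-\lambda f_1^*\omega$ vanishes on the fibres.

Contract this form with local lifts of a tangent vector of $S$, and restrict to the fibre. The result does not depend on the lifts, so it is a global $(n-1)$-form on the fibre. It vanishes, because $V_0$ is Calabi--Yau or irreducible symplectic. At a general point, choose the lift $\xi$ in $\ker df_1$. Then $\iota_\xi f_2^*\omega$ vanishes on the fibre, so $df_2(\xi)=0$. Thus $\ker df_1\subseteq\ker df_2$, which contradicts dominance.

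\emph{Step 3.} We produce a curve which contradicts Lemma \ref{lem:nocurve}. Replace $V_0$ by a small $\Q$-factorialisation and write $D_0\equiv R\geq0$. Then $\kappa(V_0,R)=0$ by \eqref{eq:kappa0}, so a good minimal model of $(V_0,\eta R)$ contracts $R$. A very general complete intersection curve on that model gives a moving curve $C$ with $K_V\cdot C=D\cdot C=0$.

Let $\widetilde B$ be the strict transform of $B$, so that $\widetilde B\leq q^*B'$. By \eqref{eq:Gi}, for each $i$,
$$P_\sigma(r_i^*L)\cdot C=G_i\cdot C=\widetilde B\cdot C=0.$$
Let $a(E)$ denote the log discrepancy with respect to $(Y,B)$. Then
$$K_{\widetilde Y}+\widetilde B\sim\sum_{E\not\subseteq\widetilde B}(a(E)-1)E\geq0,$$
while $K_{\widetilde Y}\cdot C\leq K_V\cdot C=0$. So $C$ meets no prime divisor $E$ with $a(E)\geq2$.

If $r_i(E)$ has codimension at least $2$ in $X$, then $a(E)\geq2$. To see this, take a resolution of $X$ whose exceptional divisor contains the preimage of $r_i(E)$, and base change $(Y,B)$ to it. The new pair is plt with Cartier log canonical class, so $E$ has log discrepancy at least $1$ for it. As $X$ is terminal, the relative canonical divisor contributes at least $1$ more. In particular, the image of $C$ in $W$ is $K_W$-trivial.

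Let $E$ be a component of $N_\sigma(r_i^*L)$ such that $r_i(E)$ is a divisor. By (S3) and \eqref{eq:irrational}, its coefficient is irrational. The divisor $G_i-N_\sigma(r_i^*L)=q^*L_i'-r_i^*L$ is rational, so $E$ is a component of $G_i$.

Thus $C$ meets no component of $N_\sigma(r_i^*L)$, and $r_i^*L\cdot C=0$ for each $i$. Some $r_i$ is nonconstant on $C$, and this contradicts Lemma \ref{lem:nocurve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Take $A=tA_0$, with $A_0$ a fixed ample divisor and $t\in(0,1]$ rational. Then $v=\vol(P)$ tends to $0$ with $t$, and $\tau(H)$ stays bounded. All constants below are independent of $t$.

Let $0\leq G\sim_\Q H$ have multiplicity $(N+1)\theta>0$ at a very general point $z$, where $N=\dim Y$. The divisor $H'-K_{Y'}-\Lambda'$ is pseudoeffective, so Proposition \ref{prop:centre} applies on $Y'$ and gives a subvariety $V$. If $V$ is generically finite over its image in the base, then Lemmas \ref{lem:big} and \ref{lem:volume} give $\theta^N\leq C\vol(H)$. This always happens in case (I), so
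$$\tau(P)\leq Cv^{1/n}.$$

In case (II) there is one other possibility: $V$ contains the fibre of $Y\to X\times X$ through $z$. Then a section defining $kG$ vanishes to order at least $k\theta$ along this fibre. Each of its components in \eqref{eq:weights} therefore vanishes to that order at a very general point of $X\times X$. The order of a nonzero element of a tensor product is at most the sum of the maximal orders on the factors, so $\theta\leq4\tau(P)$. With \eqref{eq:volH} we obtain
$$\tau(H)\leq C\big(v^{2/(2n+1)}+v^{1/n}\big).$$

Proposition \ref{prop:jets} now gives $v^{1/(n+1)}\leq C(v^{2/(2n+1)}+v^{1/n})$. Both exponents on the right exceed $1/(n+1)$, so this fails for small $t$.
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and its corollaries}

We first complete the induction.

\begin{thm}\label{thm:N}
The statement $(\mathrm N_n)$ holds for every $n$.
\end{thm}

\begin{proof}
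The case $n=0$ is trivial. Assume $(\mathrm N_{n-1})$, and let $D$ be tame or adjoint in dimension $n$. If $D$ is tame, pass to a dlt model by Lemma \ref{lem:crepant}. Then apply Lemma \ref{lem:models}, with $A$ so small that $N_\sigma(D+A)$ and $N_\sigma(D)$ have the same support. This reduces the tame case to that of a dlt g-pair with $N_\sigma(D)=0$.

If $K_X$ is pseudoeffective, then $K_X\equiv0$ and Theorem \ref{thm:CY} applies. Otherwise
$$D=\big(D+s(D)K_X\big)+s(D)({-}K_X)$$
is num-effective by Proposition \ref{prop:boundary} and Theorem \ref{thm:anti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f\colon(Y,\Delta_Y)\to(X,\Delta)$ be a dlt blowup. With the nef part ${-}(K_Y+\Delta_Y)$, it becomes a Calabi--Yau g-pair with the same log discrepancies. The hypothesis on $\Bm(D)$ makes $f^*D$ tame. So $f^*D$ is num-effective by Theorem \ref{thm:N}, and then so is $D$.
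\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Part (a) is a special case of Theorem \ref{thm:A}. For (b), pass to a small $\Q$-factorialisation and write $D\equiv G\geq0$. For small $\eta>0$, apply Theorem \ref{thm:LT} to the g-pair with boundary $\Delta+\eta G$ and nef part ${-}(K_X+\Delta)$. We obtain a minimal model of $D$, and a common resolution has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $Y$ and $F$ exist, then $f^*D-F$ is num-effective by Theorem \ref{thm:A}, and hence so is $D$.

Conversely, let $D\equiv G\geq0$. Apply Lemma \ref{lem:crepant} to a log resolution of $(X,\Delta+G)$, keeping only the exceptional divisors of log discrepancy $0$ for $(X,\Delta)$. On the resulting dlt blowup, let $F$ be the part of $f^*G$ supported on $\lfloor\Delta_Y\rfloor$. The effective divisor $f^*G-F$ contains no log canonical centre, since the corresponding statement holds on the log resolution.
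\end{proof}

\section{Proof of Theorem \ref{thm:C}}

The example is a projective bundle over an abelian variety, as in the constructions of Cutkosky \cite{Cut86} and Nakayama \cite{Nak04}. It uses the well-known fact that a linear matrix inequality with rational coefficients may have only irrational solutions.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider the symmetric matrices
$$S(x)=\begin{pmatrix}1&x\\x&2\end{pmatrix}\oplus\begin{pmatrix}x&2\\2&2x\end{pmatrix}.$$
The first block is positive semidefinite exactly when $x^2\leq2$, and the second exactly when $x\geq\sqrt2$. So $S(x)$ is positive semidefinite only for $x=\sqrt2$.

Let $T$ be the fourth power of an elliptic curve. An integral symmetric $4\times4$ matrix, viewed as a hermitian form, defines the class of a line bundle on $T$. Choose Cartier divisors $D_1$ and $D_2$ with classes $S(1)$ and $S(2)$. Then $D_x=(2-x)D_1+(x-1)D_2$ has class $S(x)$, and it is pseudoeffective if and only if $x=\sqrt2$.

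Let $\pi\colon X=\mathbb P(\OO_T(D_1)\oplus\OO_T(D_2))\to T$, with tautological divisor $D$ and disjoint sections $\Delta_i\sim D-\pi^*D_i$. Then $\Delta=\Delta_1+\Delta_2$ is a smooth anticanonical divisor. The relation
$$D\sim_\R\pi^*D_{\sqrt2}+(2-\sqrt2)\Delta_1+(\sqrt2-1)\Delta_2$$
shows that $D$ is pseudoeffective.

Every numerically trivial line bundle on $X$ has the form $\pi^*\OO_T(N)$ with $N\equiv0$. For $m>0$,
$$H^0(X,mD+\pi^*N)=\bigoplus_{b=0}^mH^0\big(T,mD_{1+b/m}+N\big)=0,$$
because $1+b/m$ is rational. Hence $D$ is not num-effective. This settles $n=5$, and for larger $n$ we take the product with an abelian variety.
\end{proof}

\end{document}
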